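\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\alphast}{\alpha_{\mathrm{st}}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\Glan}{G_{\mathrm{lantern}}}
\newcommand{\Gch}{G_{\mathrm{chain}}}

\title{A short proof of the contact Kirby theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

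\begin{document}

\begin{abstract}
Kegel, Stenhede, and V\'ertesi showed that two contact $(\pm1)$-surgery diagrams of the same contact $3$-manifold are connected by Legendrian isotopies, cancelling pairs, contact handle slides, and instances of one lantern move and one chain move. Their argument starts from Avdek's theorem on ribbon moves and brings each relation of Gervais' presentation into a diagrammatic normal form.

We give a short proof directly from the Giroux correspondence and Wajnryb's presentation of the mapping class group. An open book of the standard sphere and a second open book with the same page determine a surgery link. We show that, up to the moves, this link does not change when the two open books are conjugated independently or stabilized along unrelated arcs. Neither Avdek's theorem nor any algorithm or normal form for fronts is needed.
\end{abstract}

\maketitle

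\section{Introduction}

By work of Lickorish and Wallace~\cite{Lickorish,Wallace}, framed links in $S^3$ describe all closed, connected, oriented $3$-manifolds, and Kirby~\cite{Kirby} found moves that connect any two descriptions of the same manifold. In contact geometry the existence statement is due to Ding and Geiges~\cite{DG04}. They showed that every closed, connected contact $3$-manifold is described by a \emph{contact surgery link}, that is, a Legendrian link in $(\R^3,\xist)\subset(S^3,\xist)$ with a contact surgery coefficient $\pm1$ on each component.

Ding and Geiges also found the first moves on such links, namely cancelling pairs~\cite{DG01} and handle slides~\cite{DG09}. Avdek~\cite{Avdek} then associated a \emph{ribbon move} with every relation among Dehn twists, and proved that this infinite class of moves is complete. Recently, Kegel, Stenhede, and V\'ertesi reduced it to an explicit list. The purpose of this article is to give a simpler proof of their result.

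\begin{theorem}[Contact Kirby theorem {\cite[Theorem~1.1]{KSV}}]\label{thm:main}
Let $\bL$ and $\bL'$ be contact surgery links. The surgered contact manifolds are contactomorphic if and only if the front of $\bL$ can be turned into the front of $\bL'$ by finitely many
\begin{itemize}
\item planar isotopies and Legendrian Reidemeister moves,
\item insertions or removals of standard cancelling pairs,
\item standard contact handle slides,
\item standard lantern moves, and
\item standard chain moves.
\end{itemize}
\end{theorem}

\subsection{The standard moves}\label{sec:moves}
The last four moves are drawn in \cite[Figures~1.1--1.4]{KSV}. We recall how they are constructed, following \cite[Section~6]{Avdek} and \cite[Section~11]{KSV}.

A \emph{graph} will always be a finite union of embedded closed curves that meet only in double points with distinct tangent lines. Let $\alphast=dz+x\,dy$. A \emph{ribbon} of a Legendrian graph $G\subset\R^3$ is a compact surface $R$, transverse to $\partial_z$, which is a regular neighborhood of $G$ and is contracted onto $G$ by the backward Liouville flow $\Phi^{-s}$ of $\alphast|_R$. Translating $R$ along $\partial_z$ gives a handlebody $U=R\times[-\varepsilon,\varepsilon]$.

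We use words in letters $x_c^{\pm1}$, where $c$ is an isotopy class of simple closed curves. Replacing each $x_c$ by the right-handed Dehn twist $\tau_c$ turns a word $w$ into a mapping class $\overline w$. A contact surgery link in $U$ \emph{spells} the word $x_{c_n}^{e_n}\cdots x_{c_1}^{e_1}$ if there are functions $\zeta_1<\dots<\zeta_n$ on $R$ such that the $i$th component lies on the section $\{z=\zeta_i\}$, projects to $c_i$, and has coefficient $-e_i$.

Each move exchanges two links $\Lambda,\Lambda'\subset U$, provided that all other components avoid $U$. The two links spell the two sides of a relation, as follows.
\begin{itemize}
\item \emph{Cancelling pair.} Here $G=a$ is any Legendrian knot, and the words are $x_a^{\pm1}x_a^{\mp1}$ and the empty word.
\item \emph{Handle slide.} Here $G=a\cup b$ consists of any two Legendrian knots that meet once, so that their fronts have a tangency. The words are $x_ax_b$ and $x_{\tau_a(b)}x_a$. There are two pictures, according to the relative position of the fronts at the tangency.
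\item \emph{Lantern move.} Here $G=\Glan=a\cup b$ is a fixed pair of Legendrian unknots that meet twice, with opposite signs in $R$. So $R$ is a sphere with four boundary curves $d_1,\dots,d_4$. The words are $x_ax_bx_c$ and $x_{d_4}x_{d_3}x_{d_2}x_{d_1}$, where $c$ is the third interior curve of the lantern relation.
\item \emph{Chain move.} Here $G=\Gch=a\cup b\cup c$ is a fixed chain of three Legendrian unknots: $b$ meets $a$ and $c$ once each, and $a\cap c=\emptyset$. So $R$ is a torus with two boundary curves $d_1,d_2$. The words are $(x_ax_bx_c)^4$ and $x_{d_2}x_{d_1}$.
\end{itemize}
Nothing else about the pictures will be used. In particular, the proof works for any fixed choice of the fronts of $\Glan$ and $\Gch$, and it needs only one of the two handle slides.

The maps $(p,z)\mapsto(\Phi^{-s}(p),e^{-s}z)$ \emph{shrink} $U$ onto $G$. They preserve the words spelled by links, and they extend to a contact isotopy of $S^3$ supported near $U$. Up to Legendrian isotopy, a move may therefore be performed arbitrarily close to $G$, and it is available whenever the other components avoid $G$.

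\subsection{Proof strategy and earlier work}
The idea of reading surgery links as words in Dehn twists and comparing them through the Giroux correspondence is Avdek's~\cite{Avdek}. The idea of adding a presentation of the mapping class group comes from~\cite{KSV}, and in the smooth case from Lu~\cite{Lu} and Matveev--Polyak~\cite{MP}. We keep these two deep inputs and shorten the way from them to Theorem~\ref{thm:main} in three places.

First, we do not use Avdek's theorem. The difficulty it addresses is that the Giroux correspondence matches the open books of the two surgered manifolds, but not the open books of $S^3$ that contain the two links. We treat a link as a function $D(h,\phi)$ of two monodromies, $h$ for $S^3$ and $\phi$ for the surgered manifold. Carrying half of a cancelling pair once around the binding conjugates $\phi$ and leaves $h$ alone. It follows by changes of coordinates that $h$ and $\phi$ may be stabilized along unrelated arcs (Lemma~\ref{lem:key}). So whatever stabilizations are prescribed for $\phi$, we can use standard ones for $h$.

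Second, Gervais' presentation~\cite{Gervais} includes the commutation of twists along two curves that cobound a subsurface. Such curves cannot be Legendrian on one page, and \cite[Section~11.5]{KSV} treats them by an isotopy along a chain of Legendrian knots of arbitrary length. A short induction shows that these relations are redundant (Proposition~\ref{prop:algebra}).

Third, a single Moser argument places all four moves on the pages of an open book (Lemma~\ref{lem:local}). This replaces the normal forms of \cite[Section~12]{KSV} and the realization algorithm of~\cite{Stenhede}.

The auxiliary results have close precedents. Proposition~\ref{prop:algebra} is a variant of \cite[Theorem~B]{Gervais}; see also~\cite{Luo}. Lemma~\ref{lem:realization} is a form of Legendrian realization~\cite{Kanda,Honda} and of the uniqueness results in~\cite{Stenhede}, and we prove it by the standard arguments of Thurston--Winkelnkemper~\cite{TW} and Giroux~\cite{Giroux}. Lemma~\ref{lem:stab} is the well-known fact that stabilization is local; compare~\cite{Torisu}. We include proofs of all three.

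\subsection*{Conventions}
Surfaces are compact, connected, and oriented, with nonempty boundary. Diffeomorphisms preserve orientations, and contactomorphisms preserve coorientations. The edges of a graph are labelled and oriented, and identifications of graphs respect this. Planar isotopies and Reidemeister moves generate Legendrian isotopy~\cite{Swiatkowski}, which is the same relation in $\R^3$ and in $S^3$ by general position. We write $\bL=\bL'$ for Legendrian isotopic surgery links, and $\bL\sim\bL'$ for links related by the moves of Theorem~\ref{thm:main}.

\section{Dehn twists and Wajnryb's presentation}\label{sec:MCG}

Let $\MCG(\Sigma)$ be the mapping class group of $\Sigma$ relative to the boundary. If the genus is at least $2$, it is generated by twists along nonseparating curves \cite[Section~4.4]{FM}.

In the rest of this section, $\Sigma$ has genus $g\geq3$ and connected boundary. The \emph{Humphries curves} consist of a chain $c_1,\dots,c_{2g}$ and a curve $c_0$ that meets $c_4$ once and misses the others. The chain is a basis of $H_1(\Sigma;\Z/2)$, and $[c_0]=[c_1]+[c_3]$. In particular, two disjoint Humphries curves have nonseparating union.

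\begin{theorem}[Wajnryb \cite{Wajnryb}, {\cite[Theorem~5.3]{FM}}]\label{thm:Wajnryb}
The group $\MCG(\Sigma)$ has a presentation with generators $\tau_{c_0},\dots,\tau_{c_{2g}}$ and the following relations:
\begin{itemize}
\item $\tau_a\tau_b=\tau_b\tau_a$ for disjoint Humphries curves $a,b$;
\item $\tau_a\tau_b\tau_a=\tau_b\tau_a\tau_b$ for Humphries curves $a,b$ that meet once;
\item one lantern relation and one chain relation, in which every twist is written as a conjugate of a generator by a word in the generators.\qed
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:algebra}
Let $\Gamma$ be a group containing an element $x_c$ for each isotopy class $c$ of nonseparating curves on $\Sigma$. Assume that
\begin{enumerate}
\item[(a)] $x_ax_b=x_bx_a$ if $a$ and $b$ are disjoint and $a\cup b$ is nonseparating;
\item[(b)] $x_ax_b=x_{\tau_a(b)}x_a$ if $a$ and $b$ meet transversely in one point;
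\item[(c)] the $x_c$ satisfy some lantern relation and some chain relation among nonseparating curves.
\end{enumerate}
Then there is a homomorphism $\MCG(\Sigma)\to\Gamma$ with $\tau_c\mapsto x_c$ for all nonseparating $c$.
\end{proposition}

\begin{proof}
Call a pair of curves \emph{simple} if they are equal or are as in (a) or (b). For such a pair,
\[
x_a^{\pm1}\,x_c\,x_a^{\mp1}=x_{\tau_a^{\pm1}(c)}.
\]
(For the lower signs in case (b), apply (b) to $a$ and $\tau_a^{-1}(c)$.) We claim that
\begin{equation}\label{eq:conj}
w\,x_c\,w^{-1}=x_{\overline w(c)}
\end{equation}
for every word $w$ in the Humphries letters and every Humphries curve $c$. Write $w=vx_a^{\pm1}$ and assume the claim for $v$. The pair $\overline v(a),\overline v(c)$ is simple because the pair $a,c$ is, so
\[
w\,x_c\,w^{-1}=x_{\overline v(a)}^{\pm1}\,x_{\overline v(c)}\,x_{\overline v(a)}^{\mp1}=x_{\overline v\tau_a^{\pm1}(c)}.
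\]
This proves the claim by induction. Every nonseparating curve has the form $\overline v(c_0)$, and its letter then equals $vx_{c_0}v^{-1}$. Hence \eqref{eq:conj} holds for all nonseparating curves $c$ and all words $w$. In particular, the letters of any two disjoint curves commute, and the image of a relation among the $x_c$ under a mapping class is again a relation.

If all curves of a chain or lantern relation are nonseparating, the subsurface that supports it has connected complement. For a chain this is immediate. For a lantern, a disconnected complement would divide the four boundary curves into two sets, and the one of the seven curves that induces this division would separate $\Sigma$. By the classification of surfaces, any two such chains or lanterns therefore differ by a mapping class, up to the numbering of the $d_i$. (In a lantern it suffices to match $a$ and $b$, since the relation determines $c$.) So (c) holds for all of them.

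It follows that the $x_{c_i}$ satisfy all relations of Theorem~\ref{thm:Wajnryb}. Indeed, the first two kinds are instances of \eqref{eq:conj}, and \eqref{eq:conj} turns the conjugates in the last two relations into the letters of the corresponding curves. The resulting homomorphism sends $\tau_{\overline v(c_0)}$ to $vx_{c_0}v^{-1}=x_{\overline v(c_0)}$.
\end{proof}

\section{Open books and contact surgery}

We collect the results from contact topology that we quote. An \emph{open book} is a pair $(\Sigma,h)$ with $h\in\MCG(\Sigma)$. Its manifold $M(\Sigma,h)$ is the mapping torus $\Sigma\times[0,1]/(p,1)\sim(h(p),0)$ together with solid tori around the binding, and its pages are indexed by $\theta\in\R/\Z$. Two open books are \emph{isomorphic} if a diffeomorphism of the pages conjugates the monodromies; this diffeomorphism may permute boundary components. A \emph{Giroux form} is a contact form $\alpha$ that is positive on the binding and has $d\alpha>0$ on the interior of each page. The open book then \emph{supports} $\ker\alpha$.

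A \emph{stabilization} of $(\Sigma,h)$ is an open book $(\Sigma\cup H,\tau_ch)$, where $H$ is a $1$-handle and $c$ runs once over $H$. Conjugation by $\tau_c$ shows that it is isomorphic to $(\Sigma\cup H,h\tau_c)$.

\begin{theorem}[Giroux \cite{Giroux}; see \cite{Etnyre,BHH,LSV}]\label{thm:Giroux}\hfill
\begin{enumerate}
\item Every Legendrian graph in $(S^3,\xist)$ lies in the interior of a page of an open book with a Giroux form for $\xist$.
\item Two open books support contactomorphic manifolds if and only if they become isomorphic after finitely many stabilizations of each.\qed
\end{enumerate}
\end{theorem}

For (1), one includes the graph in the $1$-skeleton of a contact cell decomposition. Part (2) is sometimes stated with a sequence of stabilizations and destabilizations. This is equivalent, because $\tau_ch\tau_e$ is a common stabilization of $\tau_ch$ and $h\tau_e$.

\begin{theorem}[{\cite{Gay}, \cite[Theorem~5.7]{Etnyre}}]\label{thm:surgery}
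Let $0<\theta_1<\dots<\theta_n<1$, and suppose that the curves $c_i\times\{\theta_i\}$ are Legendrian for a Giroux form on $M(\Sigma,h)$. Contact surgery on them with coefficients $-e_i\in\{\pm1\}$ gives the contact manifold supported by $(\Sigma,h\tau_{c_n}^{e_n}\cdots\tau_{c_1}^{e_1})$.\qed
\end{theorem}

We also use Eliashberg's theorem that two tight contact structures on a $3$-ball that agree near the boundary are isotopic relative to the boundary~\cite{Eliashberg}. Finally, by the contact disc theorem \cite[Theorem~2.6.7]{Geiges}, two Legendrian graphs that differ by a contactomorphism of $(S^3,\xist)$ also differ by a contact isotopy.

\section{Legendrian graphs on pages}

A graph in the interior of $\Sigma$ is \emph{nonisolating} if each component of its complement meets $\partial\Sigma$. When $\partial\Sigma$ is connected, this means that the complement is connected. A \emph{system} in $M(\Sigma,h)$ is a finite union $K=\bigcup K_i\times\{\theta_i\}$ of graphs on distinct pages. A Giroux form is \emph{adapted} to $K$ if $K$ is Legendrian.

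\begin{lemma}\label{lem:realization}
A system $K$ has an adapted form if and only if every $K_i$ is nonisolating. The contact structures of any two adapted forms differ by an isotopy that preserves $K$.
\end{lemma}

\begin{proof}
If $\alpha$ is adapted, then a component $P$ of $\Sigma\setminus K_i$ that misses $\partial\Sigma$ would give $0<\int_Pd\alpha=\int_{\partial P}\alpha=0$.

Conversely, let each $K_i$ be nonisolating. Fix collar coordinates $(s,\varphi)$, and call a $1$-form $\lambda$ on $\Sigma$ \emph{Liouville} if $d\lambda>0$ and $\lambda=e^sd\varphi$ near $\partial\Sigma$. Near $K_i$, take a primitive of an area form and subtract a closed form with the same restriction to $K_i$. Extend the result to a form $\lambda'$ on $\Sigma$ that equals $e^sd\varphi$ near $\partial\Sigma$. By Stokes' theorem, $d\lambda'$ has positive integral over every component of $\Sigma\setminus K_i$. Adding a form supported in the interiors of these components, we obtain a Liouville form $\lambda_i$ that vanishes on $TK_i$. The set of Liouville forms is convex. So there is a family $\lambda_\theta$ of Liouville forms on the pages with $\lambda_\theta=\lambda_i$ on an interval $J_i$ around $\theta_i$, where the $J_i$ are arbitrary disjoint closed intervals. For large $C$, the form
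\begin{equation}\label{eq:TW}
\lambda_\theta+C\,d\theta
\end{equation}
is contact on the mapping torus. As in \cite{TW}, it extends over the solid tori in the form $\rho_1(r)\,d\varphi+\rho_2(r)\,d\theta$ to a Giroux form, which is adapted to $K$.

For uniqueness, let $\alpha_0,\alpha_1$ be adapted and put $\alpha_t=(1-t)\alpha_0+t\alpha_1$. Take a neighborhood of the binding, with coordinates $(\varphi,r,\theta)$, on which all $\alpha_t(\partial_\varphi)$ are positive. Let $\rho(r)$ be nondecreasing, equal to $r^2$ near the binding, and constant outside this neighborhood. For $\beta=\alpha_t+C\rho\,d\theta$ we have
\[
\beta\wedge d\beta=\alpha_t\wedge d\alpha_t+C\,\bigl(\rho\,d\theta\wedge d\alpha_t+\alpha_t\wedge d\rho\wedge d\theta\bigr),
\]
and the bracket is a positive volume form. Thus $\beta$ is contact for $t\in\{0,1\}$ and all $C\geq0$, and for all $t$ when $C$ is large. This gives a path $\beta_t$ of contact forms from $\alpha_0$ to $\alpha_1$, all vanishing on $TK$. Gray's vector field $X_t\in\ker\beta_t$ satisfies $d\beta_t(X_t,\cdot)=-\dot\beta_t$ on $\ker\beta_t$. Since $\dot\beta_t$ vanishes on $TK$, the field $X_t$ is tangent to every curve of $K$.
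\end{proof}

From now on all systems consist of nonisolating graphs, and $(\Sigma,h)$ supports $(S^3,\xist)$. By Lemma~\ref{lem:realization} and the contact disc theorem, a system determines a Legendrian graph in $(S^3,\xist)$ up to contact isotopy. We call this its \emph{type}. The type is unchanged by the following operations.
\begin{enumerate}
\item[(T1)] Isotoping a $K_i$ in $\Sigma$, or applying an isomorphism of open books. These are induced by diffeomorphisms that preserve the pages.
\item[(T2)] Moving $K_i$, or some of its connected components, through an interval of pages that contains no other $K_j$. If we take this interval to be $J_i$, the motion is a Legendrian isotopy for the form \eqref{eq:TW}.
\end{enumerate}

\begin{lemma}\label{lem:stab}
A system with $0<\theta_i<1$ has the same type in $M(\Sigma,h)$ and in $M(\Sigma\cup H,\tau_ch)$.
\end{lemma}

\begin{proof}
Choose an interval $J\subset(0,1)$ below all $\theta_i$. We obtain $M(\Sigma\cup H,\tau_ch)$ from $M(\Sigma\cup H,h)$ by regluing a page in the interior of $J$ with $\tau_c$. Let $N\subset\Sigma$ be a neighborhood of the arc $c\cap\Sigma$, and let $Q\subset\Sigma$ consist of two small half-discs at the feet of $H$. Let $V\subset M(\Sigma,h)$ be the union of $N\times J$ and the two balls swept out by $Q$ around the binding. This is a ball disjoint from the system. Define $V^+\subset M(\Sigma\cup H,\tau_ch)$ in the same way, with $Q\cup H$ in place of $Q$. The complements of $V$ and $V^+$ are naturally identified.

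Extend the forms $\lambda_\theta$ of \eqref{eq:TW} over $H$ as over a Weinstein handle, without changing them outside $Q$. Over $J$, interpolate linearly between the extended forms and their images under $\tau_c$; this changes them only on $N\cup Q\cup H$. With the same constant $C$, we get adapted forms on the two manifolds that agree outside $V$ and $V^+$, and near their boundaries after a slight enlargement. Both manifolds are $(S^3,\xist)$ by Theorem~\ref{thm:Giroux}, so $V$ and $V^+$ are tight balls. By Eliashberg's theorem, the identification of their complements extends to a contactomorphism.
\end{proof}

\begin{definition}
Let $w=x_{c_n}^{e_n}\cdots x_{c_1}^{e_1}$ be a word in nonisolating curves on $\Sigma$. Then $\bL(h,w)$ is the type of the system $\bigcup c_i\times\{\theta_i\}$, where $0<\theta_1<\dots<\theta_n<1$, with coefficient $-e_i$ on the $i$th component.
\end{definition}

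By Theorem~\ref{thm:surgery}, this link describes the contact manifold supported by $(\Sigma,h\overline w)$. Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:stab}
\bL(\tau_ch,w)=\bL(h,w)
\end{equation}
for any stabilization. Moving the top component past $\theta=1$, as in (T2), gives
\begin{equation}\label{eq:rotate}
\bL(h,x_a\,w)=\bL(h,w\,x_{h(a)}).
\end{equation}

\section{Relations and contact Kirby moves}

Let $G\subset\Sigma$ be a nonisolating graph and let $u,w$ be words. Consider the system with $G$ on one page, the curves of $u$ above it, and the curves of $w$ below it. Let $G\cup\bK\subset\R^3$ be any representative of its type, where $\bK$ is the surgery link formed by $u$ and $w$. A ribbon $R$ of $G$ is identified, up to isotopy, with a neighborhood of $G$ in $\Sigma$, since both surfaces have the cyclic orders of the contact planes at the double points.

\begin{lemma}\label{lem:local}
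Let $\Lambda\subset R\times[-\varepsilon,\varepsilon]$ spell the word $v$. If $\Lambda$ is shrunk sufficiently close to $G$, then $\bK\cup\Lambda=\bL(h,uvw)$.
\end{lemma}

\begin{proof}
Identify $M(\Sigma,h)$ with $S^3$ so that the system is $G\cup\bK$ and the adapted form $\alpha$ defines $\xist$. We first arrange that $\alpha=\alphast$ near $G$. There the forms $\alpha_t=(1-t)\alpha+t\alphast$ all define $\xist$, so $\dot\alpha_t=\mu_t\alpha_t$ for functions $\mu_t$. Let $Z_t$ be their Reeb fields. Choose a surface $S\supset G$ whose tangent planes along $G$ are so close to $\xist$ that $S$ is transverse to all $Z_t$. Integrating along $Z_t$, solve
\[
dF_t(Z_t)=-\mu_t,\qquad F_t|_S=0
\]
near $G$, and cut off $F_t$ away from $G$. Let $X_t$ be the contact vector field with $\alpha_t(X_t)=F_t$, and let $\psi_t$ be its flow. This flow fixes $\bK$, and it preserves $G$ because $F_t|_G=0$. Near $G$ we have $\mathcal L_{X_t}\alpha_t=-\dot\alpha_t$, so $\psi_1^*\alphast=\alpha$. Replace the open book and $\alpha$ by their images under $\psi_1$.

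Now $\partial_z$ is the Reeb field near $G$, so it is positively transverse to the pages. In a sufficiently small box $R'\times[-\varepsilon',\varepsilon']$ around $G$, the pages close to that of $G$ are therefore sections over $R'$, ordered by height. Shrink $\Lambda$ into the interior of this box. Its $n$ components lie on ordered disjoint sections over a smaller ribbon. An isotopy supported in the box, which moves points only along $\partial_z$, carries $n$ of these pages onto these sections. The new pages are still transverse to the Reeb field, so $\alpha$ is still a Giroux form. For the new open book, $\bK\cup\Lambda$ is the system of the word $uvw$, and $\alpha$ is adapted to it.
\end{proof}

\begin{corollary}\label{cor:sound}
If $\bL\sim\bL'$, then $\bL$ and $\bL'$ describe contactomorphic manifolds.
\end{corollary}

\begin{proof}
Consider a move from $\bK\cup\Lambda$ to $\bK\cup\Lambda'$ along a graph $G$. By Theorem~\ref{thm:Giroux}(1), the graph $G\cup\bK$ lies on a page, and by (T2) we may move the components of $\bK$ to distinct pages below $G$. By Lemma~\ref{lem:local}, the two links are $\bL(h,vw)$ and $\bL(h,v'w)$ with $\overline v=\overline{v'}$. Now apply Theorem~\ref{thm:surgery}.
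\end{proof}

Call an open book of $(S^3,\xist)$ \emph{large} if its page has genus at least $3$ and contains a graph of type $\Glan$ and a graph of type $\Gch$. By Lemma~\ref{lem:stab}, stabilizations of large open books are large.

\begin{proposition}\label{prop:words}
Let $(\Sigma,h)$ be large. If $\overline w=\overline{w'}$ in $\MCG(\Sigma)$, then $\bL(h,w)\sim\bL(h,w')$.
\end{proposition}

\begin{proof}
By \eqref{eq:stab}, we may stabilize until $\partial\Sigma$ is connected. The nonisolating curves are then the nonseparating ones. Declare two words $v,v'$ equivalent if $\bL(h,u_1vu_2)\sim\bL(h,u_1v'u_2)$ for all words $u_1,u_2$. This relation is compatible with concatenation; let $\Gamma$ be the quotient monoid. To see that a relation holds in $\Gamma$, we insert its graph on a page between $u_1$ and $u_2$, perform a move near this graph, and read off both sides by Lemma~\ref{lem:local}.

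For the graph $a$, the cancelling pairs give $x_a^{\pm1}x_a^{\mp1}=1$. So $\Gamma$ is a group, and we check the hypotheses of Proposition~\ref{prop:algebra}.

(a) The graph $a\cup b$ is nonisolating, and by (T2) we can move either curve above the other.

(b) The graph $a\cup b$ is nonisolating, because its neighborhood has connected boundary. A contact isotopy takes the tangent lines at its double point to any two distinct lines in the contact plane. We may thus assume that its front is generic and has the tangency required by either standard handle slide. That slide gives $x_ax_b=x_{\tau_a(b)}x_a$.

(c) Insert the graph in $\Sigma$ of type $\Glan$, and choose the representative of the system in which this graph is $\Glan$ itself. The standard lantern move gives a lantern relation in $\Gamma$. Its curves are nonseparating, because the graph has connected complement. The same argument applies to $\Gch$.

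Hence there is a homomorphism $\MCG(\Sigma)\to\Gamma$ that sends $\overline w$ to the class of $w$ for every word $w$.
\end{proof}

\section{Proof of the main theorem}

Let $(\Sigma,h)$ be large and let $\phi\in\MCG(\Sigma)$ be arbitrary. Choose a word $w$ with $h\overline w=\phi$, and let
\[
D(h,\phi)
\]
be the class of $\bL(h,w)$ modulo $\sim$. By Proposition~\ref{prop:words}, it does not depend on $w$. By (T1), it is unchanged if $h$ and $\phi$ are conjugated by the same diffeomorphism. Together with \eqref{eq:stab}, this gives
\begin{equation}\label{eq:both}
D(h,\phi)=D(\tau_ch,\tau_c\phi)=D(h\tau_c,\phi\tau_c)
\end{equation}
for every curve $c$ that runs once over a new handle. The key point is that $h$ and $\phi$ need not be treated alike.

\begin{lemma}\label{lem:key}
Let $(\Sigma,h)$ be large and $\phi\in\MCG(\Sigma)$.
\begin{enumerate}
\item For every diffeomorphism $f$ of $\Sigma$, we have $D(h,f\phi f^{-1})=D(h,\phi)$.
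\item If $c$ and $c'$ both run once over a new handle $H$, then $D(\tau_ch,\tau_{c'}\phi)=D(h,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: (1) holds if $f$ preserves each boundary component.} After an isotopy, $f$ represents an element of $\MCG(\Sigma)$, so it suffices to treat $f=\tau_a$ with $a$ nonseparating. If $h\overline w=\phi$, then the word $x_{h^{-1}(a)}\,w\,x_a^{-1}$ computes $D(h,\tau_a\phi\tau_a^{-1})$. By \eqref{eq:rotate},
\[
\bL(h,\,x_{h^{-1}(a)}\,w\,x_a^{-1})=\bL(h,\,w\,x_a^{-1}x_a)\sim\bL(h,w).
\]

\medskip\noindent
\emph{Step 2: (2) holds if $H$ joins two different boundary components.} The arcs $c\cap\Sigma$ and $c'\cap\Sigma$ do not separate $\Sigma$, and we may assume that they have the same endpoints. By the classification of surfaces, some $f\in\MCG(\Sigma)$ satisfies $f(c)=c'$. Then $\tau_{c'}\phi=f(\tau_c\,f^{-1}\phi f)f^{-1}$, so Step 1 and \eqref{eq:both} give
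\[
D(\tau_ch,\tau_{c'}\phi)=D(\tau_ch,\tau_c\,f^{-1}\phi f)=D(h,f^{-1}\phi f)=D(h,\phi).
\]

\medskip\noindent
\emph{Step 3: (2) holds in general.} If both feet of $H$ lie on one boundary component, attach to $\Sigma$ a second handle $H'$ whose feet alternate with those of $H$. Let $e\subset\Sigma\cup H'$ run once over $H'$. The handle $H$ joins two different boundary components of $\Sigma\cup H'$, so \eqref{eq:both} and Step 2 give
\[
D(h,\phi)=D(h\tau_e,\phi\tau_e)=D(\tau_ch\tau_e,\tau_{c'}\phi\tau_e)=D(\tau_ch,\tau_{c'}\phi).
\]

\medskip\noindent
\emph{Step 4: (1) holds in general.} It suffices to treat a diffeomorphism $f$ that exchanges two boundary components and preserves the others. Join these two components by a handle $H$, and let $c$ run once over it. After an isotopy, $f$ extends to $\Sigma\cup H$ by a half-turn of $H$, and the extension preserves each boundary component. By Step 2 and Step 1,
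\[
D(h,f\phi f^{-1})=D(\tau_ch,\tau_{f(c)}\,f\phi f^{-1})=D(\tau_ch,\tau_c\phi)=D(h,\phi).\qedhere
\]
\end{proof}

Let $A$ be a large open book and $B$ any open book with a diffeomorphic page. By Lemma~\ref{lem:key}(1), we obtain a class $D(A,B)$ that does not depend on how the pages are identified. If $A^+$ and $B^+$ are single stabilizations of $A$ and $B$ whose pages are again diffeomorphic, then
\begin{equation}\label{eq:final}
D(A^+,B^+)=D(A,B).
\end{equation}
Indeed, either both new handles join different boundary components or neither does. So we can identify the pages of $A$ and $B$ in a way that matches the handles, and apply Lemma~\ref{lem:key}(2).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Corollary~\ref{cor:sound}. For the other, let $\bL$ and $\bL'$ describe contactomorphic manifolds. By Theorem~\ref{thm:Giroux}(1), disjoint copies of $\bL$, $\bL'$, $\Glan$, and $\Gch$ lie on a page of an open book $A=(\Sigma,h)$ of $(S^3,\xist)$. By Lemma~\ref{lem:stab}, we may assume that $\Sigma$ has connected boundary and genus $g\geq3$, so that $A$ is large. By (T2), there are words with $\bL=\bL(h,w)$ and $\bL'=\bL(h,w')$. Thus $\bL$ and $\bL'$ represent $D(A,B)$ and $D(A,B')$, where $B=(\Sigma,h\overline w)$ and $B'=(\Sigma,h\overline{w'})$. By Theorems~\ref{thm:surgery} and~\ref{thm:Giroux}(2), the open books $B$ and $B'$ have a common iterated stabilization $B''$.

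Let $P$ be the open book on an annulus with monodromy the twist along its core. Let $T$ be its stabilization along an arc that crosses the annulus, so that the page of $T$ is a one-holed torus. For $k,l\geq0$, form the boundary connected sum
\[
A_{k,l}=A\,\natural\,\underbrace{T\,\natural\cdots\natural\,T}_{k}\,\natural\,\underbrace{P\,\natural\cdots\natural\,P}_{l},
\]
with the summands attached in this order along $\partial\Sigma$. Its page has genus $g+k$ and $l+1$ boundary components. The open book $A_{k,l+1}$ is a stabilization of $A_{k,l}$. If $l\geq1$, then so is $A_{k+1,l-1}$, by turning the first $P$ into $T$.

These are the only two ways in which a stabilization can change the genus and the number of boundary components. So every sequence of stabilizations of $B$ or $B'$ is matched, page by page, by a sequence of open books $A_{k,l}$ starting at $A_{0,0}=A$. The last term depends only on the last page. If the page of $B''$ has genus $g+k$ and $l+1$ boundary components, then \eqref{eq:final} gives
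\[
D(A,B)=D(A_{k,l},B'')=D(A,B').
\]
Hence $\bL\sim\bL'$.
\end{proof}

\end{document}
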